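\documentclass[11pt]{article}
\usepackage{amsfonts,amsmath,amssymb,amsthm}
\usepackage{algorithm}
\usepackage{algorithmic}
\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{claim}{Claim}
\newtheorem{corollary}{Corollary}
\floatname{algorithm}{Mechanism}

\newcommand{\bE}{\mathbb{E}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\DS}{OPT^{\mathrm{ds}}}
\newcommand{\one}{\mathbf{1}}

\title{Eliciting the Prior in Bayesian Auctions:\\ Smaller Losses, and None with Three Knowers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study auctions in which the seller must learn the prior from the players, each of whom knows an arbitrary part of the others' value distributions. Chen, Li and Li gave 2-step dominant-strategy truthful mechanisms that approximate the optimal Bayesian revenue on the known distributions within a factor of $96$ for unit-demand players and $70$ for additive players. We lower these factors to $10.04$ and $2+\pi^2/6<3.65$. We also determine exactly how many knowers make elicitation free. If each distribution is known by three players, the seller can earn the full optimal dominant-strategy revenue of a seller who knows the prior. With two knowers this is impossible, for both valuation classes. For a single good the threshold is two.
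\end{abstract}

\section{Introduction}\label{sec:intro}

Since Myerson \cite{myerson}, revenue maximization has mostly been studied for a seller who is handed the distributions of the players' values. In many markets this information lies instead with the players, who have watched their rivals for a long time. Asking them for it creates a conflict of interest, because what a player says about a rival can change what is left for himself.

Chen, Li and Li \cite{CLL} proposed a general model of this situation. There are $n$ players and $m$ items, and the value of player $i$ for item $j$ is drawn independently from $\cD_{ij}$. For each item a directed {\em knowledge graph}, hidden from the seller, records who knows whose distribution. Each player reports his values and his knowledge. The mechanism must be {\em 2-step dominant-strategy truthful} (2-DST): bidding truthfully is dominant, and once bids are truthful, so is reporting one's knowledge truthfully.

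The mechanisms of \cite{CLL} lose large constant factors under arbitrary graphs. When every distribution has $k$ knowers their guarantees improve with $k$, but for no $k$ do they reach those of an informed seller. We reduce the constants, and we find the values of $k$ for which no loss is necessary.

\subsection{Main Results}

Write $OPT$ for the optimal Bayesian incentive compatible (BIC) revenue, and $\DS$ for the optimal dominant-strategy truthful (DST) revenue, of a seller who knows the prior.

\paragraph{Arbitrary knowledge graphs.}
The benchmark of \cite{CLL} is $OPT_K$, the optimal BIC revenue from the distributions that somebody knows. Their main theorems guarantee $OPT_K/96$ in unit-demand auctions and $OPT_K/70$ in additive auctions.

\smallskip\noindent
{\bf Theorems \ref{thm:unit} and \ref{thm:add}.} (sketched) {\em Under arbitrary knowledge graphs, 2-DST mechanisms can earn $OPT_K/10.04$ in unit-demand auctions and $OPT_K/3.65$ in additive auctions.}

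\smallskip
The additive bound is achieved by the deterministic mechanism of \cite{CLL} itself, through a different analysis. For unit-demand auctions we avoid their reduction to single-parameter copies, which already loses a factor of $16$ before any Bayesian mechanism is plugged in.

\paragraph{Several knowers.}
If every distribution has a knower, no 2-DST mechanism earns more than $\DS$. One would like to reach this ceiling. We show precisely for which numbers of knowers that is possible.

\smallskip\noindent
{\bf Theorems \ref{thm:three}, \ref{thm:two} and \ref{thm:lower}.} (sketched) {\em Suppose each distribution is known by at least $k\ge1$ players. In unit-demand auctions and in additive auctions, a 2-DST mechanism can guarantee $\DS$ if and only if $k\ge3$. In single-good auctions it can do so if and only if $k\ge2$. For $k=2$ one can always guarantee $\DS/2$.}

\smallskip
The table compares approximation ratios to $OPT_K$, where $\tau_k=k(k+1)^{-(k+1)/k}<1$. A star means that the revenue is exactly the best possible, so that the number only bounds the gap between $OPT$ and $\DS$.

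\begin{center}
\begin{tabular}{llll}
\hline
Auction & Knowledge & \cite{CLL} & This paper\\
\hline
unit-demand & arbitrary & $96$ & $10.04$\\
unit-demand & $k=2$ & $24/\tau_2>62$ & $6.33$\\
unit-demand & $k\ge3$ & $24/\tau_k$ & $3.17^*$\\
additive & arbitrary & $70$ & $3.65$\\
additive & $k\ge3$ & $\min\{11,\,2+6/\tau_k\}$ & $3.65^*$\\
single-good & $k\ge2$ & $1/\tau_k$, or $\frac{n}{n-1}$ if 2-connected & $1^*$\\
\hline
\end{tabular}
\end{center}

\subsection{Discussion}

\paragraph{Scoring rules and simplicity.}
In our mechanisms a player's knowledge report has no effect on his own outcome. Small scoring-rule rewards can therefore be added, as in \cite{CLL}, to break this indifference. Our additive mechanism for arbitrary graphs uses only item prices and entry fees. Our other multi-item mechanisms call an optimal Bayesian mechanism, which may use lotteries, and we make no claim about their running time.

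\paragraph{Extensions.}
The mechanism for three knowers works with any Bayesian mechanism as a black box. With an optimal BIC mechanism it earns exactly $OPT$ in Bayes--Nash equilibrium, which answers a question of \cite{CLL} for $k\ge3$. With $2t+3$ knowers per distribution it also tolerates $t$ players who report arbitrary knowledge.

\paragraph{What remains open.}
We do not determine the optimal ratios below the threshold. Under arbitrary graphs our upper bound on the achievable fraction of $OPT_K$ is $3/4$, well above our guarantees. For $k=2$ the achievable fraction of $\DS$ lies in $[1/2,8/9]$ for unit-demand players and in $[1/2,112/113]$ for additive players.

\subsection{Related Work}

\paragraph{Eliciting the prior.}
The 2-DST concept is due to Azar, Chen and Micali \cite{ACM}, whose players are informed about everybody. We know of no improvement on \cite{CLL} for scattered knowledge. Caillaud and Robert \cite{CR} implement the optimal single-good auction in equilibrium when the seller is ignorant. Cross-checking three informed agents is a classical device of Nash implementation \cite{maskin}. To obtain dominant strategies we combine it with the rule that a player's outcome depends only on what others say. That rule comes from impartial division and selection \cite{dCMT,AFPT}, and also appears in auctions with private interdependent values \cite{EGZ}.

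\paragraph{Bayesian auction design.}
For many players and a known prior, Cai, Devanur and Weinberg \cite{CDW} give DST mechanisms with ratios $8$ (additive) and $24$ (unit-demand). The latter can be lowered by using later prophet inequalities for matchings \cite{GW}, but this route starts by losing a factor of $4$. To our knowledge, the ratios $3.65$ and $3.17$ are thus new even for an informed seller. For one buyer, the ratios known for simple mechanisms are $3$ (unit-demand \cite{JL}) and $2.5$ (additive \cite{GH}).

\paragraph{Techniques.}
The additive mechanism descends from the lookahead auction of Ronen \cite{ronen} and the $\beta$-Bundling mechanism of Yao \cite{yao}. We use Yao's adjusted revenue, his conditioning on losing values, and his comparison of the losers' welfare with an anonymous price. Huang \cite{huang} proved that the optimal revenue from one additive buyer is at most the separate-sale revenue plus $\pi^2/6$ times the bundling revenue, by tensorizing cumulative entropy. Lemma~\ref{lem:adj} extends this inequality to a buyer who faces competitors, and the entropy idea in its proof is Huang's. For unit-demand players we use the marginal mechanisms and the two-group argument of Hart and Nisan \cite{HN}, ex ante supply constraints \cite{alaei}, and the random-order attenuation of Lee and Singla \cite{LS}.

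\section{Preliminaries}\label{sec:model}

Let $N$ be the set of $n$ players and $M$ the set of $m$ items. The values $v_{ij}\ge0$ are independent, with $v_{ij}\sim\cD_{ij}$, and $\cD$ is their joint distribution. A unit-demand player values a set $S$ at $\max_{j\in S}v_{ij}$, and an additive player values it at $\sum_{j\in S}v_{ij}$. Utilities are quasi-linear and are taken in expectation over the mechanism's coins. We may assume that a unit-demand player receives at most one item: keeping only his reported favorite changes no truthful utility and helps no deviation.

\paragraph{Knowledge graphs.}
The graph $G_j$ has an edge $(i',i)$, with $i'\ne i$, when $i'$ knows $\cD_{ij}$. We then call $i'$ a {\em knower} of $\cD_{ij}$. An instance is {\em $k$-informed} if every distribution has at least $k$ knowers.

\paragraph{Information elicitation mechanisms.}
Player $i$ submits bids $b_i$ and a knowledge report $K_i$. The report lists a distribution or the symbol $\bot$ for each pair $(i',j)$ with $i'\ne i$. His true knowledge lists the distributions he knows and has $\bot$ elsewhere. The mechanism sees neither $\cD$ nor the graphs. It is {\em 2-DST} if, for every $i$ and $v_i$:
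\begin{itemize}
\item[(1)] bidding $v_i$ is optimal for $i$, for each fixed $K_i$ and all reports of the others;
\item[(2)] if all bids are truthful and every other player's knowledge report is an arbitrary function of his own values, then reporting his true knowledge maximizes $i$'s expected utility over $v_{-i}\sim\cD_{-i}$.
\end{itemize}
We also require individual rationality: a truthful bidder never has negative utility. Revenue is measured under truthful reports. A mechanism is {\em impartial} if the distribution of each player's bundle and payment does not depend on his own knowledge report. Impartiality implies (2).

\paragraph{Bayesian mechanisms.}
DST mechanisms are individually rational and accept all nonnegative bids. BIC mechanisms are interim individually rational. Let $\cD^*$ be a list of distributions in which some entries may be $\bot$. We write $\cM^*[\cD^*]$ for a fixed optimal DST mechanism for $\cD^*$ that ignores the bids on the $\bot$ pairs and never assigns those pairs.\footnote{We assume that the benchmarks are finite. If a supremum is not attained, a $(1-\epsilon)$-optimal choice is used and the guarantees hold up to this factor; our decimal constants are rounded so as to absorb it. As in \cite{CLL}, we do not discuss measurability.}

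\section{Arbitrary Knowledge Graphs}\label{sec:arb}

\subsection{The Benchmark}\label{sec:bench}

Let $L_i$ be the set of items $j$ for which $\cD_{ij}$ has a knower. Let $\cD'$ be $\cD$ with every other value replaced by $0$. The benchmark is $OPT_K=OPT(\cD')$, which equals $OPT$ in 1-informed instances.

Throughout this section we fix a BIC mechanism for $\cD'$ and let $R$ be its revenue. For values $z\in\bR_+^{L_i}$, let $q_i(z)$ be player $i$'s interim vector of allocation probabilities on $L_i$, and let $p_i(z)$ be his interim payment. Offering the closure of the set of these pairs, together with $(0,0)$, as a menu extends $(q_i,p_i)$ to a truthful and individually rational single-player mechanism on all of $\bR_+^{L_i}$. Its utility function $u_i(z)=z\cdot q_i(z)-p_i(z)$ is nonnegative, nondecreasing and convex, with subgradient $q_i(z)$. Moreover $\sum_i\bE\,p_i=R$, and $\sum_i\bE\,q_{ij}\le1$ for each $j$.

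\subsection{Unit-Demand Auctions}

As in \cite{CLL}, we split the players at random into reporters and buyers; see Mechanism~\ref{alg:ud}.

\begin{algorithm}[htbp]
\caption{$\cM_{UD}$}\label{alg:ud}
\begin{algorithmic}[1]
\STATE Collect all bids and knowledge reports.
\STATE Independently make each player a buyer with probability $\lambda=4/9$, and a reporter otherwise.
\STATE For each buyer $i$ and item $j$, let $\cD^*_{ij}$ be the distribution given for $(i,j)$ by the first reporter who gives one. Set all remaining entries of $\cD^*$ to $\bot$.
\STATE Run $\cM^*[\cD^*]$ on the buyers' bids. Reporters receive nothing and pay nothing.
\end{algorithmic}
\end{algorithm}

\begin{theorem}\label{thm:unit}
Mechanism $\cM_{UD}$ is 2-DST. In every unit-demand instance its revenue is at least
$\frac{5}{18}(1-e^{-4/9})\,OPT_K\ge OPT_K/10.04$.
\end{theorem}

A buyer loses an item either because its distribution was not reported or because another buyer took it. The next lemma treats both losses at once. Whatever set of items remains, we can collect a fixed amount for each of them, without raising the demand for any.

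\begin{lemma}[The restriction lemma]\label{lem:restrict}
There are numbers $a_{ij},\rho_{ij}\ge0$, for $j\in L_i$, with $\sum_i a_{ij}\le1$ for each $j$ and $\sum_{i,j}\rho_{ij}\ge R/2$, such that the following holds. For every $i$ and $T\subseteq L_i$ there is a truthful, individually rational single-player mechanism $\cM_{i,T}$ that reads only the bids on $T$ and, when $v_i\sim\cD_i$,
\begin{itemize}
\item[(a)] draws at most one item, the {\em request}, which equals $j$ with probability $a_{ij}$ for each $j\in L_i$, and assigns the request exactly when it lies in $T$;
\item[(b)] collects an expected payment of at least $\sum_{j\in T}\rho_{ij}$.
\end{itemize}
\end{lemma}

Theorem~\ref{thm:unit} follows by running these mechanisms in random order. Both proofs are in Appendix~\ref{app:unit}.

\subsection{Additive Auctions}

Mechanism~\ref{alg:add} restates the additive mechanism of \cite{CLL}. Player $i$ {\em wins} item $j$ if he is its highest bidder, with ties broken by index. Winning makes him the only player who may buy it.

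\begin{algorithm}[htbp]
\caption{$\cM_{A}$}\label{alg:add}
\begin{algorithmic}[1]
\STATE Collect all reports, set $\beta_{ij}=\max_{i'\ne i}b_{i'j}$, and treat each player $i$ as follows.
\STATE Let $L$ be the set of items $j$ for which some player reports a distribution for $(i,j)$. For each of them take the first such report.
\STATE Sell $i$ every item $j\notin L$ that he wins, at price $\beta_{ij}$.
\STATE On $L$, make the offer with the highest expected revenue, given $b_{-i}$ and the reported distributions of $i$, among the following.

{\em Item prices $x_j\ge\beta_{ij}$:} he buys $j$ at price $x_j$ if he wins it and $b_{ij}\ge x_j$.

{\em An entry fee $e\ge0$:} he buys the set $J$ of items of $L$ that he wins, at price $e+\sum_{j\in J}\beta_{ij}$, if $\sum_{j\in J}b_{ij}$ is at least this price.
\end{algorithmic}
\end{algorithm}

\begin{theorem}\label{thm:add}
Mechanism $\cM_A$ is 2-DST. In every additive instance its revenue is at least
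$OPT_K/(2+\pi^2/6)\ge OPT_K/3.65$.
\end{theorem}

The main step concerns one player, with the others' bids fixed. Let $v\in\bR_+^L$ have independent coordinates and let $\beta\in\bR_+^L$. For each $j$ let $\chi_j$ be the indicator of winning, which is either $\one\{v_j>\beta_j\}$ or $\one\{v_j\ge\beta_j\}$. Put
\[
W=\sum_j\chi_j(v_j-\beta_j),\qquad C=\sum_j\chi_j\beta_j .
\]
The best revenues from item prices and from an entry fee are
\[
Sep=\sum_j r_j,\quad\text{where } r_j=\sup_{x\ge\beta_j}x\Pr[\chi_j=1,\ v_j\ge x],
\qquad Bun=\sup_{e\ge0}\bE\big[(e+C)\one\{W\ge e\}\big].
\]

\begin{lemma}\label{lem:adj}
Every truthful, individually rational single-player mechanism $(q,p)$ satisfies
\[
\bE\Big[p(v)-\sum_j(1-\chi_j)v_jq_j(v)\Big]\le Sep+\frac{\pi^2}{6}\,Bun .
\]
\end{lemma}

The subtracted term is the welfare from items that the player does not win. Summed over the players it is at most the revenue of $\cM_A$, even when the winners have unknown distributions. The proofs are in Appendix~\ref{app:add}.

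\section{When Distributions Have Several Knowers}\label{sec:known}

In a 1-informed instance, fixing the true knowledge reports turns any 2-DST mechanism into a DST mechanism for $\cD$. Its revenue is therefore at most $\DS$.

\subsection{Three Knowers}

We reconstruct the prior once for each player, from the other players' reports alone. A player who causes a disagreement may hurt the others, but his own outcome stays the same.

\begin{algorithm}[htbp]
\caption{$\cM_3$}\label{alg:three}
\begin{algorithmic}[1]
\STATE Collect all reports. For each player $i$ and each pair $(i',j)$, tally the distributions reported for $(i',j)$ by the players other than $i$.
\STATE If the tally is empty, set $\cD^{(i)}_{i'j}=\bot$. If some distribution has at least two more reports than every other distribution (unreported ones count as zero), let $\cD^{(i)}_{i'j}$ be that distribution. Otherwise leave the entry undefined.
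\STATE Call $i$ {\em cleared} if all entries of $\cD^{(i)}$ are defined.
\STATE Run $\cM^*[\cD^*]$ on all the bids, where $\cD^*$ is the list $\cD^{(i)}$ shared by the cleared players, if there are any. Cleared players get their bundles and prices from this run. The others receive nothing and pay nothing.
\end{algorithmic}
\end{algorithm}

The last step makes sense because of the following lemma.

\begin{lemma}\label{lem:agree}
For arbitrary reports, if $a$ and $b$ are both cleared then $\cD^{(a)}=\cD^{(b)}$.
\end{lemma}

\begin{proof}
Fix a pair and suppose that $a$'s entry is a distribution $F$. The tally of $b$ is obtained from that of $a$ by deleting at most one report and adding at most one. So in $b$'s tally $F$ has at least one report, and no distribution has more reports than $F$. The entry of $b$ is defined, hence it is $F$. By symmetry, if one of the two entries is $\bot$ then so is the other.
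\end{proof}

\begin{theorem}\label{thm:three}
Mechanism $\cM_3$ is 2-DST, for unit-demand and for additive players. If every distribution has either no knower or at least three, its revenue is $\DS(\cD')$. In particular it earns $\DS$ in every 3-informed instance, which is optimal.
\end{theorem}

\begin{proof}
Whether $i$ is cleared, and the list $\cD^{(i)}$, depend only on $K_{-i}$. Player $i$ either gets nothing or faces the DST mechanism $\cM^*[\cD^{(i)}]$. So $\cM_3$ is impartial, individually rational and satisfies (1). Under truthful reports every tally is empty or consists of at least two copies of the true distribution. Hence everybody is cleared and $\cD^*$ lists exactly the known distributions.
\end{proof}

Two extensions follow from the same proof. First, replace $\cM^*$ by an optimal BIC mechanism. A player still cannot change his outcome through his knowledge report, so reporting everything truthfully is a Bayes--Nash equilibrium, and its revenue is $OPT_K$. Second, suppose each distribution has $2t+3$ knowers and at most $t$ players misreport their knowledge. Every tally then has at least $t+2$ true reports and at most $t$ false ones, so the outcome is unchanged.

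\subsection{Two Knowers}

With two knowers a lie can give two players different views of the prior. Such a conflict never involves a third player, and for a single good it is harmless.

\begin{theorem}\label{thm:two}
For unit-demand and for additive auctions there is a 2-DST mechanism that earns $\DS/2$ in every 2-informed instance. For single-good auctions there is one that earns $OPT$ in every 2-informed instance.
\end{theorem}

\begin{corollary}\label{cor:bic}
In unit-demand auctions, 2-DST mechanisms earn at least $OPT/6.33$ when $k=2$ and $OPT/3.17$ when $k\ge3$. In additive auctions $\cM_3$ earns at least $OPT/3.65$ when $k\ge3$.
\end{corollary}

Both statements are proved in Appendix~\ref{app:two}.

\subsection{The Thresholds Are Exact}

\begin{theorem}\label{thm:lower}
Suppose an individually rational, possibly randomized mechanism is 2-DST and earns at least $\alpha\cdot\DS$ in all $k$-informed instances with $n$ players and $m$ items.
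\begin{itemize}
\item[(a)] If $k=1$, $n\ge3$ and $m\ge1$, then $\alpha\le3/4$.
\item[(b)] If $k=2$, $n\ge4$ and $m\ge2$, then $\alpha\le8/9$ for unit-demand players and $\alpha\le112/113$ for additive players.
\end{itemize}
\end{theorem}

\begin{proof}[Proof ideas]
A player who knows nothing must not gain by inventing a report, and a player who knows something must not gain by hiding it. Together these conditions force every 2-DST mechanism to be essentially impartial, whatever rewards it pays. We then build two priors that only players $a$ and $b$ can tell apart. Optimality gives an item to $a$ under the first prior and the same item to $b$ under the second. When the two players contradict each other, both promises fall due. The full proof is in Appendix~\ref{app:lower}.
\end{proof}

\appendix

\section{Proofs for Section \ref{sec:arb}}

\subsection{Proof of Theorem \ref{thm:unit}}\label{app:unit}

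We begin with item prices that clear the market in expectation.

\begin{claim}\label{clm:prices}
There are prices $c\in\bR_+^M$ and, for each $i$ and $z\in\bR_+^{L_i}$, a lottery $f_i(z)$ over the items of $L_i$ and the option of buying nothing, such that:
\begin{itemize}
\item[(i)] $f_i(z)$ is supported on the best options of a player with values $z$ at prices $c$;
\item[(ii)] $\sum_i\bE f_{ij}\le1$ for every $j$, with equality whenever $c_j>0$.
\end{itemize}
\end{claim}

\begin{proof}
Consider the convex function
\[
\Phi(c)=\sum_jc_j+\sum_{i:L_i\neq\emptyset}\bE\Big[\max_{j\in L_i}(v_{ij}-c_j)^+-\max_{j\in L_i}v_{ij}\Big].
\]
Each bracket has absolute value at most $\|c\|_\infty$. For $c\ge0$ it is at least $-\min\{\|c\|_\infty,\max_jv_{ij}\}$, whose expectation is $o(\|c\|_\infty)$. So $\Phi$ is finite and has a minimizer $c$ on $\bR_+^M$. Subdifferentiation commutes with expectation, so the subgradients of $\Phi$ at $c$ are the vectors $(1-\sum_i\bE f_{ij})_j$ with $f$ as in (i). By optimality, one of them is nonnegative and vanishes wherever $c_j>0$.
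\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:restrict}]
Fix $i$ and drop it from the notation. Define
\[
a_j=\tfrac12\,\bE[q_j+f_j],\qquad \rho_j=\tfrac12\,\bE\big[f_j\cdot(p-c\cdot q+c_j)^+\big].
\]
The numbers $a_{ij}$ sum to at most $1$ over the players, by Section~\ref{sec:bench} and Claim~\ref{clm:prices}.

If $f(z)$ buys nothing with positive probability, then $z\le c$ coordinatewise, and so $p(z)\le z\cdot q(z)\le c\cdot q(z)$. Hence $\sum_jf_j\cdot(p-c\cdot q)\ge p-c\cdot q$ for all $z$. Summing over the players and using (ii),
\[
2\sum_{i,j}\rho_{ij}\ \ge\ R-\sum_jc_j\sum_i\bE\,q_{ij}+\sum_jc_j\sum_i\bE f_{ij}\ \ge\ R .
\]

We now define $\cM_{i,T}$. Let $x$ be the bids on $T$. Sample values $y$ for $L_i\setminus T$ from the prior, and put $z=(x,y)$ and $Y=\max\{0,\max_{l\in L_i\setminus T}(y_l-c_l)\}$. A fair coin selects one of two rules.

{\em Rule A} draws the request from $q(z)$ and charges
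\[
s=\sum_{j\in T}x_jq_j(z)-u(x,y)+u(0,y).
\]
The truthful utility is $u(x,y)-u(0,y)$. This is nonnegative and convex in $x$, with subgradient $(q_j(z))_{j\in T}$, so the rule is truthful and individually rational. The subgradient inequality gives $s\ge0$. Since $u(0,y)\ge0$, $y_l\le c_l+Y$ and $\sum_lq_l\le1$, we also have
\begin{equation}\label{eq:s}
s\ \ge\ p(z)-\sum_{l\in L_i\setminus T}y_lq_l(z)\ \ge\ p(z)-c\cdot q(z)-Y .
\end{equation}

{\em Rule B} draws the request $j$ from $f(z)$. It charges $c_j+Y$ if $j\in T$, and nothing otherwise. By (i), the outcome is a best option for values $x$ when the items of $T$ are posted at prices $c_j+Y$. This rule is therefore truthful and individually rational too.

Under truthful bids $z$ is distributed as the player's values on $L_i$, whatever $T$ is. This gives (a). Because $s\ge0$ and $\sum_jf_j\le1$, the expected payment is at least $\frac12\bE\sum_{j\in T}f_j\cdot(s+c_j+Y)$. The quantity $s+c_j+Y$ is nonnegative, and by \eqref{eq:s} it is at least $p-c\cdot q+c_j$. This gives (b).
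\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:unit}]
A reporter gets nothing. A buyer faces a DST mechanism that was chosen without his knowledge report. So $\cM_{UD}$ is impartial, individually rational and satisfies (1).

Let $S$ be the set of pairs $(i,j)$ such that $i$ is a buyer and some knower of $\cD_{ij}$ is a reporter. Under truthful reports $\cM_{UD}$ earns the optimal DST revenue on $S$. It therefore earns at least as much as the following mechanism, which is used only in the analysis and may depend on all of $\cD'$.

Give each player an independent uniform time $t_i\in[0,1]$. Given the times, {\em show} item $j$ to player $i$ with probability $e^{-\lambda a_{ij}t_i}$, independently for all pairs, where $a_{ij}=0$ for $j\notin L_i$. In order of time, run $\cM_{i,T_i}$ for player $i$, where
\[
T_i=\{j:\ (i,j)\in S,\ j\text{ is shown to }i,\ j\text{ is still unsold}\}.
\]
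For a reporter $T_i$ is empty, and his request is drawn but never assigned. Since $T_i$ does not depend on $b_i$, this is a DST mechanism that uses only the pairs in $S$.

Condition on the roles, the times, the shown items and everything that happens before $i$'s turn. This fixes $T_i$ and leaves the distribution of $v_i$ unchanged. By Lemma~\ref{lem:restrict}(b), the expected revenue is at least $\sum_{i,j}\rho_{ij}\Pr[j\in T_i]$. By Lemma~\ref{lem:restrict}(a), the requests are mutually independent, and independent of the roles, the times and the shown items.

Fix $j\in L_i$ and a knower $\kappa$ of $\cD_{ij}$. Condition on $t_i=t$, on $i$ being a buyer and on $\kappa$ being a reporter. Say that $i'\notin\{i,\kappa\}$ {\em blocks} if he is a buyer, comes before time $t$, is shown $j$ and requests $j$. These events are independent, and that of $i'$ has probability
\[
\lambda\int_0^t a_{i'j}\,e^{-\lambda a_{i'j}t'}\,dt'=1-e^{-\lambda a_{i'j}t}.
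\]
If nobody blocks and $j$ is shown to $i$, then $j\in T_i$. This has conditional probability at least $\prod_{i'\in N}e^{-\lambda a_{i'j}t}\ge e^{-\lambda t}$. Hence
\begin{equation}\label{eq:avail}
\Pr[j\in T_i]\ \ge\ \lambda(1-\lambda)\int_0^1e^{-\lambda t}\,dt=(1-\lambda)(1-e^{-\lambda}).
\end{equation}
The revenue is thus at least $(1-\lambda)(1-e^{-\lambda})R/2$. For $\lambda=4/9$ the coefficient of $R$ exceeds $0.09967>1/10.04$. Taking the supremum over the BIC mechanism completes the proof.
\end{proof}

\subsection{Proof of Theorem \ref{thm:add}}\label{app:add}

We use two standard facts about independent random variables $v_j$, both of which can be found in \cite{BLM}.
\begin{itemize}
\item {\em Subadditivity of entropy, for indicators.} If an event has probability $F$, and conditional probability $F_j$ given $v_{-j}$, then $-F\ln F\le\sum_j\bE[-F_j\ln F_j]$.
\item {\em Harris's inequality.} Two nondecreasing functions of $v$ have nonnegative covariance.
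\end{itemize}

\begin{proof}[Proof of Lemma \ref{lem:adj}]
Let $u(v)=v\cdot q(v)-p(v)$ be the utility function, and let
\[
\hat p=p-\sum_j(1-\chi_j)v_jq_j=\sum_j\chi_jv_jq_j-u .
\]
We may assume that the values are bounded. Indeed, conditioning on a box $[0,H]^L$ of probability $P$ preserves independence and multiplies $Sep$ and $Bun$ by at most $1/P$. Since $\hat p\ge-u(0)-\sum_j\beta_j$, we can then let $H\to\infty$.

\smallskip\noindent{\em Freezing the losing values.}
Generate $v_j$ by first drawing $\ell_j$ from its distribution conditioned on $\chi_j=0$, then drawing $\chi_j$, and then either setting $v_j=\ell_j$ or drawing a winning value. If $\chi_j=1$ almost surely, put $\ell_j=0$. From now on condition on $\ell$. The coordinates remain independent, $\ell_j\le\beta_j$, and the joint distribution of the $\chi_j$ and $\chi_jv_j$ is unchanged.

Let $v^j=(\ell_j,v_{-j})$, and define
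\[
V=\sum_j\chi_jv_j=W+C,\qquad Z=V-u,\qquad \Delta_j=Z(v)-Z(v^j),\qquad s_j=\chi_jv_jq_j(v)-u(v)+u(v^j).
\]
We have $\Delta_j=\chi_jv_j-u(v)+u(v^j)$. This is $0$ if $\chi_j=0$. It is nonnegative if $\chi_j=1$, because then $u(v)-u(v^j)\le v_j-\ell_j$. Direct substitution gives
\begin{equation}\label{eq:split}
\hat p=Z-\sum_j\Delta_j+\sum_js_j .
\end{equation}

\smallskip\noindent{\em The single-item terms.}
Fix $v_{-j}$. If $\chi_j=0$ then $s_j=0$. Otherwise, since $u(v^j)\le u(\beta_j,v_{-j})$,
\[
s_j\le v_jq_j(v)-\int_{\beta_j}^{v_j}q_j(x,v_{-j})\,dx .
\]
The right side is Myerson's payment for the nondecreasing allocation rule $x\mapsto\chi_j(x)q_j(x,v_{-j})$. Such a rule is a lottery over posted prices of at least $\beta_j$ that sell only to a winner. Hence $\bE s_j\le r_j$, and $\sum_j\bE s_j\le Sep$.

\smallskip\noindent{\em The entropy step.}
Fix $t\ge0$, and let $F=\Pr[Z\le t]$ and $F_j=\Pr[Z\le t\mid v_{-j}]$. The term $-F_j\ln F_j$ is at most $1-F_j$. It vanishes unless $F_j>0$, and in that case $Z(v^j)\le t$ because $\Delta_j\ge0$. Therefore
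\[
-F\ln F\le\sum_j\Pr\big[Z(v^j)\le t<Z(v)\big].
\]
We also have the identity $1-F=-F\ln F+\sum_{d\ge2}\frac{(1-F)^d}{d(d-1)}$, and $1-F\le\Pr[V>t]$ because $u\ge0$. Integrating over $t\ge0$ yields
\begin{equation}\label{eq:ent}
\bE Z\ \le\ \bE Z^+\ \le\ \sum_j\bE\Delta_j+\sum_{d\ge2}\frac{\bE\min\{V_1,\dots,V_d\}}{d(d-1)},
\end{equation}
where $(V_h,W_h,C_h)$, $h=1,2,\dots$, are independent copies of $(V,W,C)$.

\smallskip\noindent{\em The entry fee.}
Both $W$ and $C$ are nondecreasing in $v$. Write $\bar C=\bE C$. By Harris's inequality, $Bun\ge(e+\bar C)\Pr[W\ge e]$ for every $e\ge0$. In particular $Bun\ge\bar C$, and
\[
\Pr[W+\bar C\ge t]\le\min\{1,Bun/t\}\quad\text{for all }t>0 .
\]
Among $d$ copies, let $I$ be a uniformly random index that minimizes $W_h$. Given the $h$-th copy, the probability that $I=h$ is a nonincreasing function of $W_h$. Harris's inequality gives $\bE[C_h\one\{I=h\}]\le\bar C/d$, and so $\bE C_I\le\bar C$. Consequently
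\[
\bE\min_{h\le d}V_h\ \le\ \bE[W_I+C_I]\ \le\ \bE\min_{h\le d}(W_h+\bar C)\ \le\ \int_0^\infty\min\{1,Bun/t\}^d\,dt=\frac{d}{d-1}\,Bun .
\]
The last sum in \eqref{eq:ent} is thus at most $Bun\sum_{d\ge2}(d-1)^{-2}=\frac{\pi^2}{6}Bun$. Combine this with \eqref{eq:split} and the bound on the $s_j$, and average over $\ell$.
\end{proof}

We return to $n$ players. Let $r_{ij}$, $Sep_i$ and $Bun_i$ be the above quantities for player $i$ on $L_i$. They are functions of the true values $v_{-i}$, including values whose distributions are unknown. Let $U_j$ be the expected second-price revenue of item $j$ from winners $i$ with $j\notin L_i$. Under truthful reports,
\begin{equation}\label{eq:revA}
Rev(\cM_A)=\sum_i\bE\max\{Sep_i,Bun_i\}+\sum_jU_j .
\end{equation}
Let $v$ and $\tilde v$ be independent draws from $\cD$, put $\tilde\beta_{ij}=\max_{i'\ne i}\tilde v_{i'j}$, and define
\[
\Lambda_j=\sum_{i:\,j\in L_i}\bE\big[q_{ij}(v_i)\,v_{ij}\,\one\{v_{ij}\le\tilde\beta_{ij}\}\big].
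\]

\begin{lemma}\label{lem:losers}
For every item $j$, $\ \Lambda_j\le\sum_{i:\,j\in L_i}\bE\,r_{ij}+U_j$.
\end{lemma}

\begin{proof}
Call player $i$ {\em known} if $j\in L_i$. We may assume that somebody is known. Let $X$ be the highest value of a known player for $j$. On both sides we condition on the highest value $y$ of an unknown player, taken in $\tilde v$ on the left side and in $v$ on the right side. If everybody is known, put $y=0$. Let $A=\sup_{x\ge y}x\Pr[X\ge x]$.

For a known player $i$, let $g_i(x)=x\Pr[\tilde\beta_{ij}\ge x\mid y]$. Then $g_i(x)\le x$ always, and $g_i(x)\le x\Pr[X\ge x]\le A$ for $x>y$. The BIC mechanism assigns $j$ to at most one player, and its assignment is independent of $\tilde v$. So the conditional value of $\Lambda_j$ is at most
\[
\bE\max_{i\text{ known}}g_i(v_{ij})\ \le\ \bE[X\one\{X<y\}]+\Pr[X\ge y]\max\{y,A\}\ \le\ \bE[X\one\{X<y\}]+A .
\]

For the right side, choose $x\ge y$ as a function of $y$, and offer each known winner $i$ the price $\max\{x,\beta_{ij}\}$. This price depends only on $v_{-i}$ and is one of those allowed in $r_{ij}$. When $X<y$, an unknown player wins and pays at least $X$. When $X\ge x$, the item is sold for at least $x$. To see this, note that if $x>y$ then the winner is known and accepts, while if $x=y$ then the sale is a plain second-price auction with price at least $y$. The conditional revenue is therefore at least $\bE[X\one\{X<y\}]+x\Pr[X\ge x]$. Take the supremum over $x$.
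\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:add}]
Only the winner of an item can receive it, so $\cM_A$ is feasible. The offer made to $i$ depends only on the others' reports, and the mechanism selects his best option in it according to his bids. So $\cM_A$ is impartial, individually rational and satisfies (1).

For each $i$, apply Lemma~\ref{lem:adj} to $(q_i,p_i)$ against the competing values $\tilde v_{-i}$. A losing value satisfies $v_{ij}\le\tilde\beta_{ij}$. Averaging over $\tilde v$ and summing over $i$,
\[
R\ \le\ \sum_j\Lambda_j+\sum_i\bE\,Sep_i+\frac{\pi^2}{6}\sum_i\bE\,Bun_i .
\]
By Lemma~\ref{lem:losers} and \eqref{eq:revA}, each of the three sums is at most $Rev(\cM_A)$. Hence $R\le(2+\pi^2/6)Rev(\cM_A)$.
\end{proof}

\section{Proofs for Section \ref{sec:known}}

\subsection{Proofs of Theorem \ref{thm:two} and Corollary \ref{cor:bic}}\label{app:two}

\begin{proof}[Proof of Theorem \ref{thm:two}]
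Call player $i$ {\em eligible} if, among the reports $K_{-i}$, every pair has at least one reported distribution and all distributions reported for the same pair agree. Let $\cD^{(i)}$ be the resulting list. Under truthful reports in a 2-informed instance, everybody is eligible and $\cD^{(i)}=\cD$.

\smallskip\noindent{\em Many items.}
Suppose that $a$ and $b$ are eligible and that their lists differ at some pair. No third player reports on this pair, since both entries would equal his report. So $a$'s entry is $b$'s report and $b$'s entry is $a$'s report. Every other player sees these two conflicting reports and is not eligible.

Thus either all eligible players share one list, or there are exactly two eligible players. In the first case, with probability $1/2$ run $\cM^*$ on the shared list and serve the eligible players accordingly. Otherwise, choose one of the two uniformly at random and serve only him, according to $\cM^*$ on his list. Players who are not served receive nothing and pay nothing.

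In both cases an eligible player $i$ faces $\cM^*[\cD^{(i)}]$ with probability exactly $1/2$. So the mechanism is impartial, individually rational and satisfies (1). Its revenue is $\DS/2$.

\smallskip\noindent{\em A single good.}
Myerson's optimal mechanism \cite{myerson} scores each bid by a nondecreasing function, the ironed virtual value, that depends only on the bidder's own distribution. The highest nonnegative score wins, with ties broken by index, and the winner pays his threshold bid.

Give player $i$ his outcome in Myerson's mechanism for $\cD^{(i)}$ if he is eligible and at least two players report his own distribution. Otherwise give him nothing. This rule is impartial, individually rational and satisfies (1). Under truthful reports it is Myerson's mechanism for $\cD$.

It remains to check that the good is never sold twice. Suppose $a$ and $b$ both meet the condition. One of the two reports about $a$ comes from a player other than $a$ and $b$, so $\cD^{(a)}$ and $\cD^{(b)}$ contain the same distribution for $a$. Likewise they contain the same distribution for $b$. The two lists therefore rank $a$ and $b$ in the same order, and at most one of them wins.
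\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:bic}]
For unit-demand players, run the sequential mechanism of Appendix~\ref{app:unit} with $\lambda=1$, with every player a buyer and with $S=N\times M$. No reporter is needed, so \eqref{eq:avail} becomes $\Pr[j\in T_i]\ge\int_0^1e^{-t}dt$. Hence $\DS\ge\frac12(1-\frac1e)OPT\ge OPT/3.164$. For additive players, Theorem~\ref{thm:add} with complete knowledge graphs gives $\DS\ge OPT/(2+\pi^2/6)$. Now apply Theorems~\ref{thm:three} and~\ref{thm:two}.
\end{proof}

\subsection{Proof of Theorem \ref{thm:lower}}\label{app:lower}

Fix a mechanism as in the theorem, and note that $n\ge k+2$. Let $u_i(v;K)$ be the utility of $i$ when the true values $v$ are bid and the knowledge reports are $K$. By (1), this is a convex Lipschitz function of $v_i$, and the probability that $i$ receives item $j$ is a subderivative in $v_{ij}$. We write $\bot$ also for the empty report.

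\begin{lemma}\label{lem:forced}
Let $K_i$ be the true knowledge of $i$ in a $k$-informed instance with prior $\cD$, and let $K_{-i}$ be arbitrary. For $\cD_{-i}$-almost every $v_{-i}$, we have $u_i(v;K_i,K_{-i})=u_i(v;\bot,K_{-i})$ for all $v_i$.
\end{lemma}

\begin{proof}
Given $v$, take the prior that is a point mass at $v$. Let $i$ know nothing and let all other players know everything. This instance is $k$-informed because $n\ge k+2$. Condition (2), with the others reporting the constant $K_{-i}$, gives $u_i(v;\bot,K_{-i})\ge u_i(v;K_i,K_{-i})$ for every $v$.

Condition (2) in the given instance gives the reverse inequality in expectation over $v_{-i}$. So for each $v_i$ equality holds almost surely. Apply this to all rational $v_i$ and use continuity.
\end{proof}

\begin{lemma}\label{lem:conflict}
Take two $k$-informed instances in which only players $a$ and $b$ have different true knowledge. Let $q^1$ and $q^2$ be the allocation probabilities under truthful reports in the two instances. Let $\mu$ be a product distribution that is absolutely continuous with respect to both priors, and under which $v_{aj}$ and $v_{bj}$ have no atoms. Then $q^1_{aj}(v)+q^2_{bj}(v)\le1$ for $\mu$-almost every $v$.
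\end{lemma}

\begin{proof}
Let $K^1$ and $K^2$ be the two true knowledge profiles. In the profile $K^*$, let $a$ report $K^2_a$, let $b$ report $K^1_b$, and let everybody else report his true knowledge, which is the same in both instances.

Then $K^*_{-a}=K^1_{-a}$. Apply Lemma~\ref{lem:forced} to $K_a^1$ and to $K_a^2$. For $\mu$-almost every $v_{-a}$, player $a$ has the same utility function under $K^*$ as under $K^1$. A convex function of $v_{aj}$ has a unique subderivative outside a countable set. So under $K^*$ he receives $j$ with probability $q^1_{aj}(v)$, for $\mu$-almost every $v$.

In the same way $K^*_{-b}=K^2_{-b}$, and $b$ receives $j$ with probability $q^2_{bj}(v)$. Feasibility under $K^*$ gives the claim.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:lower}]
Let $\delta>0$ be small. All values not specified below are $0$. We write $Rev_s$ and $\DS_s$ for the mechanism's revenue and the benchmark in instance $s$. We use two upper bounds on payments. No player pays more than his value for what he receives. A player who values only one item pays, in expectation, at most the best posted-price revenue of his distribution.

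\smallskip\noindent{\em Part (a).}
Let $F$ be uniform on $[1,1+\delta]$. Let $F^+$ equal $F$ with probability $1-\delta$ and $1/\delta$ with probability $\delta$. The values of $(a,b)$ for item 1 are drawn from $F\times F^+$ in instance 1 and from $F^+\times F$ in instance 2. Player $a$ knows all other players' distributions, $b$ knows those of $a$, and nobody else knows anything.

Apply Lemma~\ref{lem:conflict} with $\mu=F\times F$. The numbers $x=\bE_\mu q^1_{a1}$ and $y=\bE_\mu q^2_{b1}$ satisfy $x+y\le1$. The player with distribution $F^+$ pays at most $1+\delta$. Hence $Rev_1\le1+x+O(\delta)$ and $Rev_2\le1+y+O(\delta)$. An informed seller offers the item to that player at price $1/\delta$, and then to the other at price $1$, so $\DS_1,\DS_2\ge2-\delta$. Adding the two guarantees gives $\alpha(4-2\delta)\le3+O(\delta)$, and thus $\alpha\le3/4$.

\smallskip\noindent{\em Part (b): the common setup.}
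Player $c$ values item 1 at $\gamma$ in instance 1. In instance 2 he values it at $\gamma$ with probability $1-\delta$ and at $\gamma/\delta$ with probability $\delta$. In both instances he pays at most $\gamma$ in expectation. This distribution is known exactly to $a$ and $b$. Every other distribution is the same in both instances and is known to all players except its owner. Player $b$'s value for item 2 is uniform on $[1,1+\delta]$. Let $\eta$ be uniform on $[0,\delta]$, and let $\mu$ be the prior of instance 1.

\smallskip\noindent{\em Unit-demand players.}
Take $\gamma=2$ and $v_a=(2,2+\eta)$. By Lemma~\ref{lem:conflict}, $x=\bE_\mu q^1_{a2}$ and $y=\bE_\mu q^2_{b2}$ satisfy $x+y\le1$.

In instance 1, selling item 1 to $c$ and item 2 to $a$ shows that $\DS_1\ge4$. The mechanism's welfare is at most $2+2x+(1-x)+O(\delta)$, so $Rev_1\le3+x+O(\delta)$.

In instance 2, an informed seller offers item 1 to $c$ at price $2/\delta$ and then to $a$ at price $2$, and sells item 2 to $b$ at price $1$. So $\DS_2\ge5-O(\delta)$. Bounding the payments of $c$, $a$ and $b$ separately gives $Rev_2\le2+2+y+O(\delta)$.

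Adding the two guarantees and letting $\delta\to0$ gives $9\alpha\le8$.

\smallskip\noindent{\em Additive players.}
Take $\gamma=5$ and $v_a=(t_1,t_2+\eta)$, where $t_1\in\{2,5\}$ and $t_2\in\{3,6\}$ are uniform and independent of each other and of $\eta$. Put
\[
x=\bE_\mu[q^2_{a2}\mid t=(5,3)],\qquad y=\bE_\mu[q^1_{b2}\mid t=(5,3)].
\]
Lemma~\ref{lem:conflict}, with the two instances exchanged, gives $x+y\le1$. In each instance, fix $\eta$ and the other players' values, and write $u(t)$ and $q(t)$ for $a$'s utility and allocation. His payment is at most $t\cdot q(t)-u(t)+\delta$.

In instance 1, an informed seller sells item 1 to $c$ at price $5$, and offers item 2 to $a$ at price $6$ and then to $b$ at price $1$. So $\DS_1\ge17/2$. For our mechanism, truthfulness and individual rationality give $u(t_1,6)\ge3q_2(t_1,3)$. This cancels the value that $a$ obtains from item 2 when $t_2=3$. Up to $O(\delta)$, item 1 therefore contributes at most $5$ to the revenue. Item 2 contributes at most $6$ when $t_2=6$, at most $1$ when $t=(2,3)$, and at most $y$ when $t=(5,3)$. Hence
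\[
Rev_1\le\tfrac{33}{4}+\tfrac y4+O(\delta).
\]

In instance 2, an informed seller offers item 1 to $c$ at price $5/\delta$. If $c$ declines, she offers both items to $a$ at total price $8$. If $a$ declines too, she sells item 2 to $b$ at price $1$. So $\DS_2\ge5+6+\frac14-O(\delta)$. For our mechanism, truthfulness gives
\[
u(5,3)\ge u(2,3)+3q_1(2,3),\qquad u(2,6)\ge u(2,3)+3q_2(2,3),\qquad u(5,6)\ge u(2,6)+3q_1(2,6).
\]
Together with $u(2,3)\ge0$, this bounds the sum of $a$'s payments over his four types by
\[
(5q_1+6q_2)(5,6)+(5q_1+3q_2)(5,3)+(6q_2-q_1)(2,6)-(q_1+3q_2)(2,3)+O(\delta).
\]
Now add $b$'s value for what he receives, and average. The four types contribute at most $11$, $\;5+3x+(1-x)$, $\;6$ and $1$, respectively, up to $O(\delta)$. The event that $c$'s value is high changes this by $O(\delta)$, and $c$ pays at most $5$. Hence
\[
Rev_2\le11+\tfrac x2+O(\delta).
\]
Therefore $2Rev_1+Rev_2\le28+O(\delta)$, while $2\DS_1+\DS_2\ge\frac{113}{4}-O(\delta)$. Letting $\delta\to0$ gives $\alpha\le112/113$.
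\end{proof}

\begin{thebibliography}{99}

\bibitem{alaei} S. Alaei. Bayesian combinatorial auctions: Expanding single buyer mechanisms to many buyers. In {\em FOCS}, 2011.

\bibitem{AFPT} N. Alon, F. Fischer, A. Procaccia, and M. Tennenholtz. Sum of us: Strategyproof selection from the selectors. In {\em TARK}, 2011.

\bibitem{ACM} P. Azar, J. Chen, and S. Micali. Crowdsourced Bayesian auctions. In {\em ITCS}, 2012.

\bibitem{BLM} S. Boucheron, G. Lugosi, and P. Massart. {\em Concentration Inequalities: A Nonasymptotic Theory of Independence}. Oxford University Press, 2013.

\bibitem{CDW} Y. Cai, N. R. Devanur, and S. M. Weinberg. A duality-based unified approach to Bayesian mechanism design. In {\em STOC}, 2016. arXiv:1812.01577.

\bibitem{CR} B. Caillaud and J. Robert. Implementation of the revenue-maximizing auction by an ignorant seller. {\em Review of Economic Design}, 9, 2005.

\bibitem{CLL} J. Chen, B. Li, and Y. Li. Information elicitation for Bayesian auctions. arXiv:1702.01416, 2017.

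\bibitem{dCMT} G. de Clippel, H. Moulin, and N. Tideman. Impartial division of a dollar. {\em Journal of Economic Theory}, 139, 2008.

\bibitem{EGZ} A. Eden, K. Goldner, and S. Zheng. Private interdependent valuations. In {\em SODA}, 2022.

\bibitem{GH} Y. Giannakopoulos and J. Hahn. On the power of determinism in multi-item auctions. arXiv:2609.35711, 2026.

\bibitem{GW} N. Gravin and H. Wang. Prophet inequality for bipartite matching: Merits of being simple and non adaptive. In {\em EC}, 2019.

\bibitem{HN} S. Hart and N. Nisan. Approximate revenue maximization with multiple items. {\em Journal of Economic Theory}, 172, 2017.

\bibitem{huang} Huang. Preprint on separate selling and bundling for an additive buyer, 2026. Result and method cited as described in \cite[Section 1.2]{GH}.

\bibitem{JL} Y. Jin and P. Lu. Benchmark-tight approximation ratio of simple mechanism for a unit-demand buyer. In {\em FOCS}, 2024. arXiv:2606.10169.

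\bibitem{LS} E. Lee and S. Singla. Optimal online contention resolution schemes via ex-ante prophet inequalities. In {\em ESA}, 2018.

\bibitem{maskin} E. Maskin. Nash equilibrium and welfare optimality. {\em Review of Economic Studies}, 66, 1999.

\bibitem{myerson} R. B. Myerson. Optimal auction design. {\em Mathematics of Operations Research}, 6, 1981.

\bibitem{ronen} A. Ronen. On approximating optimal auctions. In {\em EC}, 2001.

\bibitem{yao} A. C.-C. Yao. An $n$-to-1 bidder reduction for multi-item auctions and its applications. In {\em SODA}, 2015. arXiv:1406.3278.

\end{thebibliography}

\end{document}
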